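\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathfrak I_\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{The time range of the continuous limit of linear and nonlinear quantum walks}
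\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maeda and Suzuki proved that a nonlinear quantum walk on $\delta\Z$ approximates a nonlinear Dirac equation with error $O(\delta)$ on a fixed time interval. We study how long the approximation lasts. For linear walks with a position-dependent coin, and with the same regularity of the data, we bound the error by $O(\delta+\delta^2t)$ for all $t$. The same bound holds up to times of order $\delta^{-2}$ for dispersive solutions of the nonlinear equation, if its linear part satisfies a Strichartz estimate. For cubic nonlinearities, constant mass and small, smooth, compactly supported data, the bound is $O(\delta\log(2+t)+\delta^2t)$, and neither term can be improved. When the mass is constant, the walkers in all these cases converge on $[0,T_\delta]$ if and only if $T_\delta=o(\delta^{-2})$.
\end{abstract}

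\section{Introduction}
A discrete time quantum walk (QW) moves a two-component wave function on a lattice by alternating a shift with a pointwise unitary map, the coin \cite{ADZ}. Its connection with the Dirac equation goes back to the Feynman checkerboard \cite{FH}. If the coin depends on the state, one obtains a nonlinear quantum walk (NLQW). Such walks were introduced in optics \cite{NPR} and have been proposed as simulators of nonlinear Dirac equations (NLD) \cite{LKN}.

Maeda and Suzuki \cite{MS} justified this use on bounded time intervals. For $H^{s+1}$ data with $s\ge1$, they showed that the walker on $\delta\Z$ and the solution to the NLD differ in $H^s$ by at most $C_T\delta$ on $[0,T]$. Their constant $C_T$ grows at least exponentially in $T$, even for linear walks. Thus their estimate gives no information beyond $T\sim\log(1/\delta)$.

In this paper we find the actual dependence on time. Roughly speaking, for linear walks and for dispersive solutions of the NLD, we prove
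\[
\|\text{walker}(t)-u(t)\|_{H^s}\lesssim \delta+\delta^2t,
\]
where the first term must be replaced by $\delta\log(2+t)$ if the nonlinearity is cubic. Hence convergence persists for $t=o(\delta^{-2})$, that is, for $o(\delta^{-3})$ steps. We also prove matching lower bounds.

The walks and the equations are described in Subsections \ref{ss:qw} and \ref{ss:nld}, and the results in Subsection \ref{ss:main}. Section \ref{sec:pre} contains the basic estimates. Sections \ref{sec:lin}--\ref{sec:low} prove the four theorems in turn.

\subsection{Nonlinear quantum walks}\label{ss:qw}
We use the model of \cite{MS}. For $0<\delta\le1$, let $\mathcal H_\delta=l^2(\delta\Z,\C^2)$, with $\|u\|^2_{\mathcal H_\delta}=\delta\sum_x|u(x)|^2$. Let $\sigma_0$ be the identity matrix and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, with $\sigma_3=\mathrm{diag}(1,-1)$. Fix $\mathbf s=(s_0,\dots,s_3):\R\to\R^4$, a Hermitian $2\times2$ matrix $\gamma$ and $g\in C^\infty(\R,\R)$. Set
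\[
A=-\im\sigma_3\partial_x,\qquad B=\sum_{\alpha=0}^3s_\alpha(x)\sigma_\alpha .
\]
The shift, the linear coin and the nonlinear coin are
\[
\cS=e^{-\im\delta A},\qquad \cC=e^{-\im\delta B},\qquad
\cN_\tau(z)=e^{-\im\tau g(\la z,\gamma z\ra)\gamma}z\quad(z\in\C^2).
\]
Thus $(\cS u)(x)=(u_1(x-\delta),u_2(x+\delta))$, and the coins act pointwise. We use the same symbols on $\delta\Z$ and on $\R$, and write $\cC^{\pm1/2}=e^{\mp\im\delta B/2}$.

\begin{definition}
The NLQW is the family of maps $\mathcal U_\delta(n)=(\cS\circ\cC\circ\cN_\delta)^n$, $n\ge0$, on $\mathcal H_\delta$.
\end{definition}

\begin{example}[Constant mass]
We say that (M) holds if $\mathbf s=(0,s_1,s_2,0)$ is constant and $m:=(s_1^2+s_2^2)^{1/2}>0$. Then $B^2=m^2$ and $B\sigma_3=-\sigma_3B$. The checkerboard coin $e^{\im\delta\sigma_1}$ is of this type.
\end{example}

\subsection{Nonlinear Dirac equations in $1+1$ space-time}\label{ss:nld}
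Put $D=A+B$. The limiting equation is
\begin{equation}\label{NLD}
\partial_tu=-\im Du+F(u),\quad u(0)=u_0,\qquad F(z):=-\im g(\la z,\gamma z\ra)\gamma z .
\end{equation}
Note that $\cN_\tau$ is the flow of the vector field $F$. Both the walk and \eqref{NLD} conserve the $L^2$ norm.

Throughout, $s$ and $k$ are nonnegative integers. The uniformly local space $H^s_\ul$ has the norm $\sup_I\|f\|_{H^s(I)}$, where $I$ runs over the intervals of length one. For $s\geq1$, it is an algebra and its elements are multipliers of $H^j$, $0\le j\le s$. It contains $H^s$ and $W^{s,\infty}$. Our standing assumption is
\begin{equation}\label{coin}
\mathbf s\in H^{\max(s,2)}_\ul .
\end{equation}
This is weaker than the assumption $\mathbf s\in L^\infty$, $\mathbf s'\in H^s$, $s\ge1$, of \cite{MS}. For instance, it allows periodic and quasi-periodic coins.

\begin{definition}
Let $0<T\le\infty$ and $L>0$. A solution $u$, continuous with values in $H^{s+1}$, satisfies $(\mathrm{Dec})_{s,k}$ with $(T,L)$ if
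\[
\sup_{0\le t<T}\|u(t)\|_{H^{s+1}}\le L,\qquad \int_0^T\|u(t)\|_{H^s_\ul}^{2k}\,dt\le L .
\]
For $k=0$ the second inequality means $T\le L$. The operator $D$ satisfies $(\mathrm{Str})_q$ if
\[
\|e^{-\im tD}f\|_{L^q((0,\infty),L^\infty)}\le C\|f\|_{H^1}\quad\text{for all }f\in H^1 .
\]
\end{definition}

Condition (M) implies $(\mathrm{Str})_q$ for all $q\ge4$. This is the classical Strichartz estimate for the Klein--Gordon equation: at frequencies $\la\xi\ra\sim N$ the kernel is $O(N^{3/2}|t|^{-1/2})$, so the $TT^*$ argument gives an $L^4L^\infty$ bound with constant $O(N^{3/4})$. For dispersive estimates with a decaying potential, see \cite{EG,PS}. The following standard fact is proved in Section \ref{sec:pre}.

\begin{proposition}\label{prop:dec}
Let $s,k\ge1$, $g(\rho)=O(|\rho|^k)$ as $\rho\to0$, and $u_0\in H^{s+1}$. Assume \eqref{coin} and $(\mathrm{Str})_{2k}$. If $u$ is global and $\|u(t)\|_{L^\infty}$ belongs to $(L^{2k}\cap L^\infty)(0,\infty)$, then $(\mathrm{Dec})_{s,k}$ holds with $T=\infty$ and some $L$. This is the case whenever $\|u_0\|_{H^1}$ is small enough.
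\end{proposition}

\subsection{Main results}\label{ss:main}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\delta$ and of time, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may always depend on $s,k,\mathbf s,g,\gamma$. We set $\la t\ra=(1+t^2)^{1/2}$ and $t_n=n\delta$.

Let $H_\delta\subset L^2(\R,\C^2)$ consist of the functions whose Fourier transform is supported in $[-\pi/\delta,\pi/\delta]$, and let $j_\delta$ be the orthogonal projection onto $H_\delta$. Restriction to $\delta\Z$ is a unitary map $H_\delta\to\mathcal H_\delta$. Its inverse is the Shannon interpolation $\id$. The interpolated walker and the error are
\[
v_n=\id\,\mathcal U_\delta(n)\,\id^{-1}j_\delta u_0,\qquad E_s(n)=\|v_n-u(t_n)\|_{H^s}.
\]

Our first result needs no spectral assumption on $D$.

\begin{theorem}\label{thm:lin}
Let $g=0$, $s\ge0$ and $0\le\theta\le1$, and assume \eqref{coin}. Then, for all $\delta\in(0,1]$ and all $n\ge0$,
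\[
E_s(n)\lesssim(\delta+\delta^2t_n)^\theta\|u_0\|_{H^{s+\theta}} .
\]
\end{theorem}

\begin{theorem}\label{thm:nl}
Let $s\ge1$, $k\ge0$ and $g(\rho)=O(|\rho|^k)$ as $\rho\to0$. Assume \eqref{coin}. For each $L>0$ there exist $C,c>0$, independent of $T$, with the following property. If $u$ satisfies $(\mathrm{Dec})_{s,k}$ with $(T,L)$, and if $\delta\le c$ and $t_n\le T$, then
\begin{equation}\label{main}
E_s(n)\le C(\delta+\delta^2t_n)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $k=0$;
\item[\rm(b)] $k\ge1$ and $t_n\le c\,\delta^{-4k/(2k+1)}$;
\item[\rm(c)] $k\ge1$, $(\mathrm{Str})_{2k}$ holds, and $t_n\le c\,\delta^{-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (a) contains the main theorem of \cite{MS}. Indeed, the Lipschitz condition assumed there bounds $u$ in $H^s$ on $[0,T]$, and hence in $H^{s+1}$ by \eqref{persist} below. In case (b), the rate $O(\delta)$ persists up to $t=\min(T,1/\delta)$. Under (M) with $k\ge2$, case (c) applies with $T=\infty$ to every $u_0\in H^{s+1}$ that is small in $H^1$. It also applies to all large solutions that disperse as in Proposition \ref{prop:dec}.
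\end{remark}

Cubic nonlinearities need a separate argument, since $\|u(t)\|_{L^\infty}^2$ decays only like $1/t$.

\begin{theorem}\label{thm:cub}
Assume {\rm(M)} and $g(0)=0$. Let $s\ge1$ and $\varphi\in C_c^\infty(\R,\C^2)$. There exist $\eps_0,C,c>0$ such that, for $u_0=\eps\varphi$ with $0<\eps\le\eps_0$, the solution $u$ is global and
\begin{equation}\label{maincub}
E_s(n)\le C\big(\delta\log(2+t_n)+\delta^2t_n\big)\qquad(\delta\le c,\ t_n\le\delta^{-2}).
\end{equation}
\end{theorem}

Since $E_0(n)\le2\|u_0\|_{L^2}$, the restrictions $t_n\lesssim\delta^{-2}$ in Theorems \ref{thm:nl}(c) and \ref{thm:cub} can be omitted when the error is measured in $L^2$. The next theorem shows that the bounds are sharp.

\begin{theorem}\label{thm:low}
Assume {\rm(M)} and $u_0\ne0$. In each of the following cases, there exist $C,c>0$ such that the conclusion holds for $\delta\le c$. All constants may depend on $u$.
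\begin{enumerate}
\item[\rm(i)] Let $k\ge2$ and $g(\rho)=O(|\rho|^k)$, the case $g=0$ included. Let $u$ satisfy $(\mathrm{Dec})_{1,k}$ with $T=\infty$. Then
\[
E_0(n)\sim\delta^2t_n\quad\text{for }C\delta^{-1}\le t_n\le c\,\delta^{-2}.
\]
\item[\rm(ii)] In the setting of Theorem \ref{thm:cub},
\[
E_0(n)\sim\delta^2t_n\quad\text{for }C\delta^{-1}\log(1/\delta)\le t_n\le c\,\delta^{-2}.
\]
\item[\rm(iii)] In the setting of Theorem \ref{thm:cub}, let $\gamma=B/m$ and $g'(0)\ne0$ (the Soler, or massive Gross--Neveu, model). Suppose that $\Re\la\sigma_3\varphi',B\varphi\ra_{L^2}\ne0$ and that $\eps$ is small enough. Then
\[
E_0(n)\sim\delta\log t_n\quad\text{for }C\le t_n\le c\,\delta^{-1}\log(1/\delta).
\]
\end{enumerate}
\end{theorem}

The condition in (iii) holds, for example, if $\varphi$ is the product of $e^{\im x}$, a nonzero real test function and an eigenvector of $B\sigma_3$. Combining the upper and lower bounds, we obtain the exact time range of the continuous limit.

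\begin{corollary}
In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:low}, for any family $T_\delta>0$,
\[
\lim_{\delta\to0}\ \sup_{t_n\le T_\delta}\|v_n-u(t_n)\|_{L^2}=0
\quad\Longleftrightarrow\quad \lim_{\delta\to0}\delta^2T_\delta=0 .
\]
\end{corollary}

\begin{remark}
Without some dispersive assumption, nonlinear walks need not converge on this range, even for small data. Take $\mathbf s=0$, $\gamma=\sigma_0$, $g(\rho)=\rho^k$ with $k\geq1$, and $u_0=(f,0)$ with $f=\eps e^{-x^2}$. Then $u(t,\cdot+t)=(fe^{-\im t\phi},0)$, where $\phi=f^{2k}$. For $h\in C_c^\infty(\R\setminus\{0\})$, we have
\[
he^{-\im t\phi}=\im t^{-1}\partial_x\big(he^{-\im t\phi}/\phi'\big)+O_{L^2}(t^{-1}),
\]
so $\|j_\delta(he^{-\im t\phi})\|_{L^2}\lesssim(\delta t)^{-1}$. By density, $j_\delta u(t)\to0$ in $L^2$ as $\delta t\to\infty$. Since $v_n\in H_\delta$, it follows that $\liminf E_0(n)\ge\|u_0\|_{L^2}$ as $\delta t_n\to\infty$.

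We do not know whether $(\mathrm{Str})_{2k}$ can be removed from Theorem \ref{thm:nl}(c), or whether Theorem \ref{thm:cub} extends to large dispersive solutions.
\end{remark}

Let us compare these results with earlier ones. For free walks, Arrighi, Nesme and Forets \cite{ANF} obtained an $H^s$ error of order $\delta t$ for $H^{s+2}$ data. After \cite{MS}, convergence for $L^2$ data and Thirring or Gross--Neveu nonlinearities was proved for a quantum lattice Boltzmann scheme in \cite{LZZ1} and for a splitting scheme in \cite{LZZ2}. These results concern an arbitrary but fixed time interval. Error bounds for rough data on a fixed interval are studied in \cite{SWZ}.

As a numerical scheme, the walk is a Lie splitting. Long-time bounds for splittings of Dirac equations with a small potential or a weak nonlinearity are given in \cite{BFY,BCF}. For Schr\"odinger equations, bounds uniform in time were derived from scattering theory by Carles and Su \cite{CS} and by Bal \cite{Bal}. In those schemes the free flow is solved exactly. In a QW the mass is split from the derivative, and this produces the term $\delta^2t$.

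Several ideas in our proofs come from earlier work. For bounded Hamiltonians, a bound $\delta+\delta^2t$ follows from the conjugacy of the Lie and Strang splittings; see Layden \cite{La}. Applied directly here, that argument costs two derivatives. We remove the additional loss by a corrector built from the spectral calculus of $D$. Correctors and modified equations are classical in geometric integration \cite{HLW}. As in \cite{CS}, we use dispersion to control the Gronwall factor. To reach $t\sim\delta^{-2}$, we transfer the Strichartz estimate from $D$ to the walk. Our analysis of the cubic NLD follows the hyperbolic coordinate method of Delort \cite{De}, Lindblad and Soffer \cite{LS}, and Candy and Lindblad \cite{CL}. We give it in full because we need a general $\gamma$ and derivatives with respect to a parameter.

\section{Preliminary}\label{sec:pre}
For $f\in H^1$, set $\Pi f=\id(f|_{\delta\Z})$. The first lemma is the usual aliasing estimate; compare \cite[Section 2]{MS}.

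\begin{lemma}\label{lem:pi}
For $0\le s\le p$ and $p\ge1$,
\[
\|(1-j_\delta)f\|_{H^s}+\|(1-\Pi)f\|_{H^s}\lesssim\delta^{p-s}\|f\|_{H^p}.
\]
In particular, $\Pi$ is uniformly bounded on $H^p$, and $\|\Pi f\|_{L^2}\lesssim\|f\|_{L^2}+\delta\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
The bound for $j_\delta$ follows from Plancherel's theorem. By Poisson summation, the Fourier transform of $(\Pi-j_\delta)f\in H_\delta$ at $|\xi|\le\pi/\delta$ is $\sum_{l\ne0}\hat f(\xi_l)$, where $\xi_l=\xi+2\pi l/\delta$. Since $|\xi_l|\ge\pi|l|/\delta$, its squared modulus is at most $C\delta^{2p}\sum_{l\ne0}|\xi_l|^{2p}|\hat f(\xi_l)|^2$. Multiply by $\la\xi\ra^{2s}\lesssim\delta^{-2s}$ and integrate.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $s\ge1$ and $q\ge0$ be integers. Let $\Phi:\C^2\to\C^2$ be smooth in the real sense, with $\Phi(z)=O(|z|^{q+1})$ at $0$. If $\|b\|_{H^s_\ul}$ and $\|w\|_{L^\infty}$ are bounded by a fixed constant, then
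\begin{align*}
\|\Phi'(b)f\|_{H^s}&\lesssim\|b\|^q_{H^s_\ul}\|f\|_{H^s},\\
\|\Phi(b+w)-\Phi(b)\|_{H^s}&\lesssim(\|b\|_{H^s_\ul}+\|w\|_{L^\infty})^q\|w\|_{H^s}.
\end{align*}
In particular, $\|\Phi(w)\|_{H^s}\lesssim\|w\|_{L^\infty}^q\|w\|_{H^s}$.
\end{lemma}

\begin{proof}
On a unit interval $I$, the Moser estimates \cite[Chapter 13]{Ta} give, for bounded $a$,
\[
\|\Phi'(a)f\|_{H^s(I)}\lesssim\|a\|_{L^\infty}^q\|f\|_{H^s(I)}
+\|a\|_{L^\infty}^{\max(q-1,0)}\|a\|_{H^s(I)}\|f\|_{L^\infty(I)} .
\]
For the first claim, take $a=b$. For the second, take $a=b+\theta w$ and $f=w$, observe that
\[
\|a\|_{H^s(I)}\|w\|_{L^\infty(I)}\lesssim(\|b\|_{H^s_\ul}+\|w\|_{L^\infty})\|w\|_{H^s(I)},
\]
and integrate over $\theta\in[0,1]$. In both cases, sum the squares over $I=[j,j+1]$, $j\in\Z$.
\end{proof}

Write $\cN_\delta(z)=z+\delta F_\delta(z)$. If $g(\rho)=O(|\rho|^k)$, the lemma applies with $q=2k$ to $F$, $F_\delta$ and $\delta^{-1}(F_\delta-F)$, uniformly in $\delta$.

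We set
\[
U=e^{-\im\delta D},\qquad W=\cS\Pi\cC|_{H_\delta},\qquad K=\im\delta^{-1}(W-1),\qquad \Delta_n=W^n-U^n|_{H_\delta}.
\]
The operator $W$ is the linear walk transported to $H_\delta$, so it is unitary. Comparing values on the lattice, we see that $W\Pi=\Pi\cS\cC$ on $H^1$, and that
\begin{equation}\label{walk}
v_0=j_\delta u_0,\qquad v_{n+1}=W\big(v_n+\delta\Pi F_\delta(v_n)\big).
\end{equation}

\begin{lemma}\label{lem:unif}
Let $p\ge1$ be an integer and $\mathbf s\in H^p_\ul$. For $0\le j\le p+1$,
\[
\|f\|_{H^j}\sim\sum_{l\le j}\|D^lf\|_{L^2}\quad(f\in H^j),\qquad
\|f\|_{H^j}\sim\sum_{l\le j}\|K^lf\|_{L^2}\quad(f\in H_\delta).
\]
Consequently $e^{-\im tD}$ and $W^n$ are bounded in the $H^j$ norm, uniformly in $t,n,\delta$. Moreover,
\begin{equation}\label{KD}
\|(K-D)f\|_{H^{j-1}}\lesssim\delta\|f\|_{H^{j+1}}\qquad(f\in H_\delta,\ 1\le j\le p).
\end{equation}
\end{lemma}

\begin{proof}
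For $1\le j\le p+1$, $B$ is bounded on $H^{j-1}$. Hence $\|f\|_{H^j}\sim\|f\|_{H^{j-1}}+\|Df\|_{H^{j-1}}$, and iteration gives the first equivalence. Next, write
\[
K=\im\delta^{-1}(\cS-1)+\cS\Pi B_\delta,\qquad B_\delta=\im\delta^{-1}(\cC-1)=B+O(\delta)\ \text{ in }H^p_\ul .
\]
The first term is a diagonal Fourier multiplier whose entries have modulus $|e^{\im\delta\xi}-1|/\delta\sim|\xi|$ for $|\xi|\le\pi/\delta$. The second is bounded on $H_\delta$ in the $H^{j-1}$ norm. For $j=1$ this holds because $\Pi B_\delta$ is a bounded multiplication on the lattice, and for $j\ge2$ it follows from Lemma \ref{lem:pi}. The second equivalence now follows in the same way as the first. The uniform bounds hold since $e^{-\im tD}$ commutes with $D$ and $W$ commutes with $K$.

Finally, $\im\delta^{-1}(\cS-1)-A$ is $O(\delta)$ from $H^{j+1}$ to $H^{j-1}$, and $\cS\Pi-1$ is $O(\delta)$ from $H^j$ to $H^{j-1}$. This proves \eqref{KD}.
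\end{proof}

By these lemmas and the contraction principle, \eqref{NLD} is locally well posed in $H^j$ for $1\le j\le s+1$. As long as $\|u\|_{L^\infty}$ stays below a fixed constant, the solution can be continued, and Gronwall's inequality gives
\begin{equation}\label{persist}
\|u(t)\|_{H^j}\le C\|u_0\|_{H^j}\exp\Big(C\int_0^t\|u(\tau)\|_{L^\infty}^{2k}\,d\tau\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
By \eqref{persist} and Lemma \ref{lem:moser}, $u\in L^\infty H^{s+1}$ and $F(u)\in L^1H^{s+1}$. The first argument of Lemma \ref{lem:unif}, applied on unit intervals, gives $\|f\|_{H^s_\ul}\lesssim\sum_{l\le s}\|D^lf\|_{L^\infty}$. Thus $(\mathrm{Str})_{2k}$ implies $\|e^{-\im tD}f\|_{L^{2k}H^s_\ul}\lesssim\|f\|_{H^{s+1}}$, and Duhamel's formula gives $u\in L^{2k}H^s_\ul$.

For the last assertion, let $X$ be the norm of $u$ in $L^\infty H^1\cap L^{2k}L^\infty$ on $[0,t]$. While $X\le1$, we have $X\lesssim\|u_0\|_{H^1}+X^{2k+1}$. A continuity argument completes the proof.
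\end{proof}

The last lemma says that, to high accuracy, the free massive walk is a Dirac evolution with a slightly smaller speed of light. Under (M), we set
\[
V=\cC^{1/2}\cS\cC^{1/2},\qquad \mathsf c_\delta=1-\tfrac16m^2\delta^2,\qquad D_\delta=\mathsf c_\delta A+B .
\]
Then $W=\cC^{-1/2}V\cC^{1/2}$ on $H_\delta$. The symbol of $D_\delta$ is $\omega_\delta\Sigma_\delta$, where $\omega_\delta=(\mathsf c_\delta^2\xi^2+m^2)^{1/2}$ and $\Sigma_\delta$ is a Hermitian involution. The symbol of $D$ is $\omega_0\Sigma_0$, and $\Sigma_\delta=\Sigma_0+O(\delta^2)$.

\begin{lemma}\label{lem:free}
Assume {\rm(M)}. For $t_n\le\delta^{-2}$, the symbol of $V^n-e^{-\im t_nD_\delta}$ is $O(\delta^2\la\xi\ra^5)$.
\end{lemma}

\begin{proof}
Both symbols are unitary, so we may assume that $\delta\la\xi\ra$ is small. Since $\cC^{1/2}\sigma_3\cC^{1/2}=\sigma_3$, the symbol of $V$ is
\[
\cos\delta\xi\cos\delta m-\im\big(\sigma_3\sin\delta\xi+m^{-1}B\cos\delta\xi\sin\delta m\big)=e^{-\im\delta\omega\Sigma}.
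\]
Here $\delta\omega=\arccos(\cos\delta\xi\cos\delta m)$, and $\Sigma$ is the involution obtained by normalizing the matrix in parentheses. That matrix equals $\delta(\xi\sigma_3+B)+O(\delta^3\la\xi\ra^3)$, so $\Sigma=\Sigma_\delta+O(\delta^2\la\xi\ra^2)$. As $\arccos^2$ is analytic at $1$, Taylor's formula gives
\[
\omega^2=\xi^2+m^2-\tfrac13\delta^2m^2\xi^2+O(\delta^4\la\xi\ra^6)=\omega_\delta^2+O(\delta^4\la\xi\ra^6).
\]
Thus $t_n|\omega-\omega_\delta|\lesssim\delta^2\la\xi\ra^5$. We conclude by $e^{-\im t\omega\Sigma}=\cos t\omega-\im\Sigma\sin t\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}
The theorem will follow from the next estimate.

\begin{proposition}\label{prop:lin}
Let $s\ge0$ and assume \eqref{coin}. For $f\in H_\delta$ and $n\ge0$,
\[
\|\Delta_nf\|_{H^s}\lesssim(\delta+\delta^2t_n)\|f\|_{H^{s+1}}.
\]
\end{proposition}

We first construct the corrector. Let $X_\delta\subset H^1$ be the spectral subspace of $D$ for the interval $[-1/\delta,1/\delta]$. For an operator $Y$, we write $Y=\cO(\delta^p)$ if
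\[
\|Yf\|_{L^2}+\delta\|Yf\|_{H^1}\lesssim\delta^p\|f\|_{H^1}\qquad(f\in X_\delta).
\]
This property is preserved by composition on the left with operators uniformly bounded on both $L^2$ and $H^1$. It is also preserved by composition on the right with bounded functions of $D$. For $Q\in H^1_\ul$ and $|\tau|,|\tau'|\le2\delta$, we have
\begin{equation}\label{Q}
e^{\im\tau A}Qe^{\im\tau'D}=Q+\cO(\delta).
\end{equation}
Decompose $B=B_d+B_o$ into its diagonal and off-diagonal parts. On $X_\delta$, define
\[
J=\cC^{-1/2}+\delta B_o\,\beta(\delta D),\qquad \beta(\theta)=\frac12\Big(\cot\theta-\frac1\theta\Big).
\]
Since $|\beta(\theta)|\lesssim|\theta|$ on $[-1,1]$, we have $\beta(\delta D)=\cO(\delta)$ and $J=1+\cO(\delta)$.

\begin{lemma}\label{lem:J}
We have $\cS\cC J-JU=\cO(\delta^3)$.
\end{lemma}

\begin{proof}
For $0\le\tau\le\delta$, let $T_\tau(Q)=e^{\im\tau A}Qe^{-\im\tau D}$. Then
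\begin{align*}
\cS^{-1}JU&=T_\delta(\cC^{-1/2})+\delta T_\delta(B_o)\beta(\delta D),\\
\cC J&=\cC^{1/2}+\delta B_o\beta(\delta D)+\cO(\delta^3).
\end{align*}
Expand $\cC^{\pm1/2}$ to second order. Using $T_\delta(1)=1-\im\int_0^\delta T_\tau(B)\,d\tau$ and \eqref{Q} with $Q=B^2$, we get
\begin{equation}\label{defect}
\begin{aligned}
\cS^{-1}JU-\cC J={}&-\im\int_0^\delta T_\tau(B)\,d\tau+\frac{\im\delta}2\big(B+T_\delta(B)\big)\\
&+\delta\big(T_\delta(B_o)-B_o\big)\beta(\delta D)+\cO(\delta^3).
\end{aligned}
\end{equation}
The matrix $\sigma_3$ commutes with $B_d$ and anticommutes with $B_o$. Therefore
\begin{align*}
Q_d&:=AB_d-B_dD=-\im\sigma_3B_d'-B_dB,\\
Q_o&:=AB_o+B_oD=-\im\sigma_3B_o'+B_oB
\end{align*}
are multiplications by elements of $H^1_\ul$. Differentiate $T_\tau(B_d)$ and $e^{\im\tau A}B_oe^{\im\tau D}$ in $\tau$, apply \eqref{Q}, and integrate. This gives
\begin{align*}
T_\tau(B_d)&=B_d+\im\tau Q_d+\cO(\delta^2),\\
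T_\tau(B_o)&=\big(B_o+\im\tau Q_o+\cO(\delta^2)\big)e^{-2\im\tau D}
=B_oe^{-2\im\tau D}+\im\tau Q_o+\cO(\delta^2).
\end{align*}
Insert these in \eqref{defect}. The terms that are affine in $\tau$ cancel in the first line, and $\delta^2Q_o\beta(\delta D)=\cO(\delta^3)$. What remains is $\delta B_o\,\eta(\delta D)+\cO(\delta^3)$, where
\[
\eta(\theta)=-\frac{1-e^{-2\im\theta}}{2\theta}+\frac\im2(1+e^{-2\im\theta})-(1-e^{-2\im\theta})\beta(\theta).
\]
Since $\im(1+e^{-2\im\theta})=(1-e^{-2\im\theta})\cot\theta$, we have $\eta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
For $f\in X_\delta$, the relation $W\Pi=\Pi\cS\cC$ gives
\[
W^n\Pi Jf-\Pi JU^nf=\sum_{j<n}W^{n-1-j}\Pi(\cS\cC J-JU)U^jf .
\]
By Lemmas \ref{lem:pi}, \ref{lem:unif} and \ref{lem:J}, the sum is $O(n\delta^3\|f\|_{H^1})$ in $L^2$. Also $\|(\Pi J-1)f\|_{L^2}+\|(\Pi-1)f\|_{L^2}\lesssim\delta\|f\|_{H^1}$ on $X_\delta$. Hence
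\[
\|(W^n\Pi-U^n)f\|_{L^2}\lesssim(\delta+\delta^2t_n)\|f\|_{H^1}.
\]
The same bound holds for $f\in H^1$ orthogonal to $X_\delta$. Indeed, in that case $\|f\|_{L^2}\le\delta\|Df\|_{L^2}$, and so $\|\Pi f\|_{L^2}\lesssim\delta\|f\|_{H^1}$. The spectral projections of $D$ are uniformly bounded on $H^1$, so the case $s=0$ follows.

For $s\ge1$, we argue by induction, using the identity
\[
D\Delta_nf=(D-K)W^nf+\Delta_nKf+U^n(K-D)f .
\]
By Lemma \ref{lem:unif}, the first and third terms are $O(\delta\|f\|_{H^{s+1}})$ in $H^{s-1}$. The induction hypothesis applies to the second, since $Kf\in H_\delta$ and $\|Kf\|_{H^s}\lesssim\|f\|_{H^{s+1}}$. Finally, $\|\Delta_nf\|_{H^s}\lesssim\|\Delta_nf\|_{H^{s-1}}+\|D\Delta_nf\|_{H^{s-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We have $v_n-u(t_n)=\Delta_nj_\delta u_0-U^n(1-j_\delta)u_0$. The case $\theta=1$ follows from Proposition \ref{prop:lin} and Lemmas \ref{lem:pi} and \ref{lem:unif}. The case $\theta=0$ follows from Lemma \ref{lem:unif}. Interpolation gives the rest.
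\end{proof}

\section{Proof of Theorem \ref{thm:nl}}\label{sec:nl}
We begin by transferring the Strichartz estimate to the walk.

\begin{lemma}\label{lem:str}
Assume $\mathbf s\in H^2_\ul$ and $(\mathrm{Str})_q$ with $2\le q<\infty$. For $f\in H_\delta$ and $t_n\le\delta^{-2}$,
\[
\Big(\delta\sum_{j\le n}\|\Delta_jf\|_{L^\infty}^q\Big)^{1/q}\lesssim\delta\la t_n\ra^{1/2}\|f\|_{H^2}.
\]
\end{lemma}

\begin{proof}
The group $e^{-\im tA}$ consists of translations and $B$ is bounded. By Gronwall's inequality, $e^{-\im tD}$ is bounded on $L^\infty$ for $|t|\le1$. Hence $(\mathrm{Str})_q$ implies
\begin{equation}\label{dstr}
\Big(\delta\sum_{j\ge0}\|U^jh\|_{L^\infty}^q\Big)^{1/q}\lesssim\|h\|_{H^1}.
\end{equation}
Let $P=\lceil\delta^{-2}\rceil$. By Proposition \ref{prop:lin}, $\Delta_j$ is $O(\delta)$ from the $H^2$ norm to the $H^1$ norm for $j\le P$. If $j=lP+j'$ with $0\le j'<P$, then
\[
\Delta_jf=\Delta_{j'}W^{lP}f+\sum_{p=1}^lU^{j-pP}h_p,\qquad h_p=\Delta_PW^{(p-1)P}f .
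\]
The first term and each $h_p$ are $O(\delta\|f\|_{H^2})$ in $H^1$. At most $n/P\le\delta t_n$ values of $p$ occur. By \eqref{dstr} and Minkowski's inequality, the norm in question is at most $C(\delta\la t_n\ra^{1/q}+\delta^2t_n)\|f\|_{H^2}$. This implies the claim.
\end{proof}

We next record a discrete Duhamel formula. Suppose that $b_{j+1}=U(b_j+d_j)$, and set
\[
w_j=v_j-b_j,\qquad R_j=\delta\Pi F_\delta(v_j)-d_j .
\]
Solving this recurrence and \eqref{walk}, and subtracting, we find for $l\le n$ that
\begin{equation}\label{duh}
w_n=U^{n-l}w_l+\Delta_{n-l}v_l+\sum_{j=l}^{n-1}\Big(\delta\Delta_{n-j}\Pi F_\delta(v_j)+U^{n-j}R_j\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Implicit constants may now depend on $L$, but not on $T$ or $c$. We apply \eqref{duh} with
\[
b_j=u(t_j),\qquad d_j=\int_0^\delta h_j(\tau)\,d\tau,\qquad h_j(\tau)=e^{\im\tau D}F(u(t_j+\tau)).
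\]
Then $\|w_0\|_{H^s}\lesssim\delta$. Put $a_j=(\|b_j\|_{H^s_\ul}+\|w_j\|_{L^\infty})^{2k}$.

We have $\|Bu\|_{H^s_\ul}+\|F(u)\|_{H^s_\ul}\lesssim\|u\|_{H^s_\ul}$. Duhamel's formula for $e^{-\im tA}$ and Gronwall's inequality, in both time directions, therefore give
\begin{equation}\label{slow}
\|u(t)\|_{H^s_\ul}\sim\|u(t')\|_{H^s_\ul}\qquad(|t-t'|\le1).
\end{equation}

Let $n$ be in the range stated in the theorem. We argue by induction, assuming
\begin{equation}\label{boot}
\|w_j\|_{H^s}\le1\quad(j<n),\qquad \delta\sum_{j<n}\|w_j\|_{L^\infty}^{2k}\le L+1 .
\end{equation}
This is vacuous for $n=0$. By \eqref{slow} and $(\mathrm{Dec})_{s,k}$, it implies $\delta\sum_{j<n}a_j\lesssim1$. From \eqref{walk} and Lemmas \ref{lem:pi}--\ref{lem:unif}, we get
\[
\|v_l\|_{H^{s+1}}\lesssim1+\delta\sum_{j<l}a_j\|v_j\|_{H^{s+1}}\qquad(l\le n).
\]
The discrete Gronwall inequality yields $\|v_l\|_{H^{s+1}}\lesssim1$, and hence
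\begin{equation}\label{Fv}
\|F_\delta(v_j)\|_{H^{s+1}}\lesssim a_j\qquad(j<n).
\end{equation}
Next, decompose
\begin{align*}
R_j={}&\delta(\Pi-1)F_\delta(v_j)+\delta(F_\delta-F)(v_j)\\
&+\delta\big(F(v_j)-F(b_j)\big)+\int_0^\delta\big(h_j(0)-h_j(\tau)\big)\,d\tau .
\end{align*}
Here $h_j'=e^{\im\tau D}(\im DF(u)+F'(u)\partial_tu)$ is $O(a_j)$ in $H^s$, by Lemma \ref{lem:moser}, \eqref{slow} and $\|\partial_tu\|_{H^s}\lesssim1$. Estimating the other terms by Lemmas \ref{lem:pi} and \ref{lem:moser}, we obtain
\begin{equation}\label{Rj}
\|R_j\|_{H^s}\lesssim\delta a_j(\delta+\|w_j\|_{H^s}).
\end{equation}
Now \eqref{duh}, started at step $0$, and Proposition \ref{prop:lin} give
\[
\|w_l\|_{H^s}\lesssim\delta+\delta^2t_l+\delta\sum_{j<l}a_j\|w_j\|_{H^s}\qquad(l\le n).
\]
By Gronwall's inequality, \eqref{main} holds for all steps up to and including $n$.

It remains to verify \eqref{boot} with $n+1$ in place of $n$. In all three cases $\delta+\delta^2t_n\lesssim c$, so the first inequality holds if $c$ is small. We turn to the second. In case (a), the sum equals $t_n+\delta\le L+1$. In case (b), it is at most
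\[
C(t_n+\delta)(\delta+\delta^2t_n)^{2k}\lesssim\delta+t_n\delta^{2k}+t_n^{2k+1}\delta^{4k}\lesssim c .
\]
In case (c), we return to \eqref{duh}. We apply Lemma \ref{lem:str} and \eqref{Fv} to the terms containing $\Delta$, and \eqref{dstr} to the others. Since \eqref{main} and \eqref{Rj} give $\sum_{j<n}\|R_j\|_{H^1}\lesssim\delta+\delta^2t_n$, Minkowski's inequality shows that
\begin{equation}\label{wstr}
\Big(\delta\sum_{j\le n}\|w_j\|_{L^\infty}^{2k}\Big)^{1/(2k)}\lesssim\delta\la t_n\ra^{1/2}\lesssim c^{1/2}.
\end{equation}
Thus the induction closes for sufficiently small $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:cub}}\label{sec:cub}
We will show that the walk is conjugate to a symmetric scheme for an NLD with perturbed coefficients and data. We first study the perturbed equations. In this section all constants are independent of $\eps$.

For $\lambda\in\Lambda:=[-1/m,1/m]$, let $u^\lambda$ solve \eqref{NLD} with $\gamma$ and $u_0$ replaced by
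\[
\gamma_\lambda=e^{-\im\lambda B/2}\gamma e^{\im\lambda B/2},\qquad
u_0^\lambda(x)=e^{-\im\lambda B/2}\cN_{\lambda/2}\big(u_0(\mathsf c_\lambda x)\big).
\]
Here $\mathsf c_\lambda=1-m^2\lambda^2/6$, and $u^0=u$. Choose $r_0\geq2$ so that all $u_0^\lambda$ are supported in $|x|\le r_0-1$. By finite propagation speed, $u^\lambda(t)$ is supported in $|x|\le t+r_0-1$.

\begin{proposition}\label{prop:cont}
Let $M=s+2$. If $\eps$ is small, then $u^\lambda$ is global and smooth in $(t,x,\lambda)$. Uniformly in $\lambda$,
\begin{gather*}
\|u^\lambda(t)\|_{H^M}\lesssim1,\qquad \|u^\lambda(t)\|_{W^{M,\infty}}\lesssim\eps^{1/2}\la t\ra^{-1/2},\\
\|\partial_\lambda u^\lambda(t)\|_{H^s}\lesssim\log(2+t),\qquad \|\partial_\lambda^2u^\lambda(t)\|_{L^2}\lesssim\la t\ra .
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: hyperbolic coordinates.} Write
\[
t+r_0=r\cosh y,\qquad x=r\sinh y,\qquad u^\lambda=r^{-1/2}e^{y\sigma_3/2}\psi(r,y,\lambda).
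\]
On the support of $u^\lambda$ we have $e^{|y|}\le r$, and hence $t+r_0\le r^2$. For small $\eps$, the local theory gives a smooth solution for $0\le t\le r_0^2$, each of whose derivatives is $O(\eps)$. It therefore suffices to consider $r\ge r_0$.

We have $\partial_t+\sigma_3\partial_x=e^{-y\sigma_3}(\partial_r+r^{-1}\sigma_3\partial_y)$ and $e^{y\sigma_3/2}Be^{y\sigma_3/2}=B$. Thus the equation becomes
\begin{equation}\label{psi}
\partial_r\psi+r^{-1}\sigma_3\partial_y\psi+\im B\psi=-\im g\big(r^{-1}\la\psi,\Gamma\psi\ra\big)\Gamma\psi,
\qquad\Gamma=e^{y\sigma_3/2}\gamma_\lambda e^{y\sigma_3/2}.
\end{equation}
The matrix $\Gamma$ is Hermitian, and it is $O(e^{|y|})$ together with all its derivatives. A smooth solution of this semilinear system, supported in $e^{|y|}\le r$, continues as long as it is bounded. Put $\mu=M+2$, and assume that
\begin{equation}\label{bootpsi}
|\psi|\le\eps^{1/2}e^{-\mu|y|}\qquad(r_0\le r\le r_1,\ y\in\R,\ \lambda\in\Lambda).
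\end{equation}
This holds when $r_1$ is close to $r_0$. In Steps 2 and 3 we improve it by a factor $1/2$.

\emph{Step 2: derivatives.} On $Q_j=[j,j+1]\times\Lambda$, the right side of \eqref{psi} has the form $r^{-1}e^{-|j|}\Phi_{j,r}(y,\lambda,e^{|j|}\psi)$. Since $g(0)=0$, the functions $\Phi_{j,r}$ are smooth, uniformly in $j$ and $r$, and vanish to third order in the last variable. By the Moser estimates and \eqref{bootpsi}, the right side is $O(\eps r^{-1}\|\psi\|_{H^N(Q_j)})$ in $H^N(Q_j)$, for any fixed $N$. The operator $r^{-1}\sigma_3\partial_y+\im B$ is skew-adjoint and commutes with $\partial_y$ and $\partial_\lambda$. So the energy estimate gives
\[
\|\psi(r)\|_{H^N(\R\times\Lambda)}\lesssim\eps r^{C\eps}.
\]
Take $N=2\mu M+2$ and $\theta=1/(2\mu)$. On $Q_j$, we have $H^N\subset C^{N-2}$ and $\|\psi\|_{C^M}\lesssim\|\psi\|_{C^0}^{1-\theta}\|\psi\|_{C^{N-2}}^\theta$. Hence the derivatives of $\psi$ in $(y,\lambda)$ of order at most $M$ are $O(\Xi)$, where
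\[
\Xi=\eps^{(1+\theta)/2}e^{-(\mu-1/2)|y|}r^{C\eps}.
\]
We allow the constant in the exponent to increase finitely many times, and we take $\eps$ so small that $C\eps\le1/4$ throughout.

Since $e^{|y|}\Xi\le r^{C\eps}$, the corresponding derivatives of the right side of \eqref{psi} are $O(\Xi/r)$. Using \eqref{psi} and induction on the number of $r$-derivatives, we get, with $\partial=\partial_{r,y,\lambda}$,
\begin{equation}\label{der}
\partial^\alpha\psi=O(\Xi)\quad(|\alpha|\le M),\qquad
(\partial_r+\im B)\partial^\alpha\psi=O(\Xi/r)\quad(|\alpha|\le M-1).
\end{equation}

\emph{Step 3: averaging.} In this step, the bounds on the remainders also hold for their first derivatives in $\lambda$. This follows from \eqref{der}, because $M\ge3$.

Set $\chi=e^{\im rB}\psi$ and $\Gamma_r=e^{\im rB}\Gamma e^{-\im rB}$. Then
\begin{gather*}
\partial_r\chi=r^{-1}Z(r,\chi,\partial_y\chi)+O(\Xi/r^2),\\
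Z(r,\chi,p)=-e^{2\im rB}\sigma_3p-\im g'(0)\la\chi,\Gamma_r\chi\ra\Gamma_r\chi .
\end{gather*}
The function $Z$ is periodic in its first argument. We use subscripts $\pm$ for components in an orthonormal eigenbasis of $B$, with eigenvalues $\pm m$. The diagonal entries of $\Gamma_r$ are those of $\Gamma$, and its off-diagonal entries carry the factors $e^{\pm2\im mr}$. Hence the mean $\bar Z$ of $Z$ over a period is $\bar Z_\pm=-\im\Theta_\pm(\chi)\chi_\pm$, where
\begin{equation}\label{Theta}
\Theta_\pm(\chi)=g'(0)\Big(\Gamma_{\pm\pm}^2|\chi_\pm|^2+\big(\Gamma_{++}\Gamma_{--}+|\Gamma_{+-}|^2\big)|\chi_\mp|^2\Big)\in\R .
\end{equation}
Let $Z_1$ be the primitive of $Z-\bar Z$ in the first argument with mean zero, and set $z=\chi-r^{-1}Z_1(r,\chi,\partial_y\chi)$. By \eqref{der}, both $\partial_r\chi$ and $\partial_r\partial_y\chi$ are $O(\Xi/r)$. It follows that
\begin{equation}\label{z}
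z=\chi+O(\Xi/r),\qquad \partial_rz_\pm=-\im r^{-1}\Theta_\pm(z)z_\pm+O(\Xi/r^2).
\end{equation}
As $\Theta_\pm$ is real, $\partial_r|z|\lesssim\Xi/r^2$. We integrate from $r=\max(r_0,e^{|y|})$. At that point $z=0$ if $e^{|y|}\ge r_0$, and $z=O(\eps)$ otherwise. Using $r\ge e^{|y|}$ also in the first relation of \eqref{z}, we obtain
\[
|z|+|\psi|\lesssim\eps^{(1+\theta)/2}e^{-\mu|y|}.
\]
For small $\eps$ this improves \eqref{bootpsi}. Hence the solution is global, and all the above bounds hold for $r\ge r_0$.

\emph{Step 4: dependence on $\lambda$.} By \eqref{z}, the $r$-derivatives of $|z_\pm|^2$ and $\partial_\lambda|z_\pm|^2$ are $O(\Xi^2/r^2)$. Thus there are functions $I_\pm(y,\lambda)\ge0$ such that
\begin{equation}\label{I}
\partial_\lambda^l|z_\pm|^2=\partial_\lambda^lI_\pm+O(\Xi^2/r),\qquad
|\partial_\lambda^lI_\pm|\lesssim e^{-(2\mu-1)|y|}\qquad(l=0,1),
\end{equation}
and $I_\pm$, $\partial_\lambda I_\pm$ are continuous. By \eqref{Theta}, $\partial_\lambda[\Theta_\pm(z)]=\kappa_\pm+O(r^{-1/2})$ for some bounded real functions $\kappa_\pm(y,\lambda)$.

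Set $\zeta_\pm=\partial_\lambda z_\pm+\im\kappa_\pm z_\pm\log r$. Differentiating \eqref{z} in $\lambda$, we find
\[
\partial_r\zeta_\pm=-\im r^{-1}\Theta_\pm(z)\zeta_\pm+O(\Xi r^{-3/2}).
\]
Hence $|\zeta_\pm|\lesssim e^{-(\mu-1/2)|y|}$, and so
\begin{equation}\label{log}
\partial_\lambda\chi_\pm=-\im\kappa_\pm z_\pm\log r+O\big(e^{-(\mu-1/2)|y|}\big).
\end{equation}

\emph{Step 5: return to $(t,x)$.} Since $\partial_x=-\sinh y\,\partial_r+r^{-1}\cosh y\,\partial_y$, \eqref{der} implies, for $j+l\le M$,
\begin{equation}\label{back}
\partial_x^j\partial_\lambda^lu^\lambda=r^{-1/2}e^{y\sigma_3/2}
\Big((\im B\sinh y)^j\partial_\lambda^l\psi+O(e^{j|y|}\Xi/r)\Big).
\end{equation}
By \eqref{bootpsi}, \eqref{log} and \eqref{der}, the expression in parentheses is $O(\eps^{1/2}e^{-|y|})$ for $l=0$, $O(e^{-|y|}\log r)$ for $l=1$, and $O(e^{-|y|}r)$ for $l=2$. For fixed $t$, we have $dx=r\,dy/\cosh y$. Therefore
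\[
r^{-1}e^{|y|}\,dx\le2\,dy,\qquad r^{-1/2}e^{|y|/2}\le(t+r_0)^{-1/2}e^{|y|},\qquad r\le t+r_0 .
\]
The four estimates follow.
\end{proof}

\begin{proposition}\label{prop:mod}
Let $\tilde u(t,x)=u^\delta(t,x/\mathsf c_\delta)$. For small $\eps$ and $\delta$,
\[
\|v_n-\tilde u(t_n)\|_{H^s}\lesssim\delta\qquad(t_n\le\delta^{-2}).
\]
\end{proposition}

\begin{proof}
Let $\tilde F$, $\tilde F_\delta$ and $\tilde\cN_\tau=\cC^{1/2}\circ\cN_\tau\circ\cC^{-1/2}$ be the maps associated with $\gamma_\delta$. Then $\partial_t\tilde u=-\im D_\delta\tilde u+\tilde F(\tilde u)$. Moreover, $\tilde v_n=\cC^{1/2}v_n$ satisfies
\[
\tilde v_{n+1}=V\big(\tilde v_n+\delta\Pi\tilde F_\delta(\tilde v_n)\big).
\]
We compare $\tilde v_j$ with $b_j=\tilde\cN_{-\delta/2}(\tilde u(t_j))$, and put $w_j=\tilde v_j-b_j$. By the choice of $u_0^\delta$, we have $b_0=\cC^{1/2}u_0$. Thus $\|w_0\|_{H^s}\lesssim\delta^2$.

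Define the residual
\[
e_j=e^{\im\delta D_\delta}b_{j+1}-\tilde\cN_\delta(b_j)
=e^{\im\delta D_\delta}\tilde\cN_{-\delta/2}(\tilde u(t_{j+1}))-\tilde\cN_{\delta/2}(\tilde u(t_j)).
\]
Let $h(\tau)=e^{\im\tau D_\delta}\tilde F(\tilde u(t_j+\tau))$, and define $h_1$ in the same way with $\tilde F'\tilde F$ in place of $\tilde F$. Expanding $\tilde\cN_{\pm\delta/2}$ to second order and using Duhamel's formula, we get, in $H^s$,
\[
e_j=\int_0^\delta h\,d\tau-\frac\delta2\big(h(0)+h(\delta)\big)+\frac{\delta^2}8\big(h_1(\delta)-h_1(0)\big)+O(\delta^3\la t_j\ra^{-1}).
\]
In $h''$ and $h_1'$, eliminate the time derivatives of $\tilde u$ by its equation. Every resulting term is at least cubic in $\tilde u$ and contains at most two space derivatives. By Proposition \ref{prop:cont}, both are $O(\la t_j\ra^{-1})$ in $H^s$. The error formula for the trapezoidal rule now gives $\|e_j\|_{H^s}\lesssim\delta^3\la t_j\ra^{-1}$.

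Formula \eqref{duh} applies with $W,U,F_\delta,v_j$ replaced by $V,e^{-\im\delta D_\delta},\tilde F_\delta,\tilde v_j$, and with $d_j=\delta\tilde F_\delta(b_j)+e_j$. By Lemma \ref{lem:free}, the operators $\Delta_j$ in that formula are now $O(\delta^2)$ from $H^{s+5}$ to $H^s$. Also,
\[
R_j=\delta(\Pi-1)\tilde F_\delta(\tilde v_j)+\delta\big(\tilde F_\delta(\tilde v_j)-\tilde F_\delta(b_j)\big)-e_j .
\]

Suppose that $t_n\le\delta^{-2}$ and $\|w_j\|_{H^s}\le\delta^{3/2}$ for $j<n$. By Proposition \ref{prop:cont},
\[
a_j:=(\|b_j\|_{H^s_\ul}+\|w_j\|_{L^\infty})^2\lesssim\eps\la t_j\ra^{-1}+\delta^3,
\qquad \delta\sum_{j<n}a_j\lesssim1+\eps\log(1/\delta).
\]
For small $\eps$, the Gronwall factors $\exp(C\delta\sum_{j<n}a_j)$ are therefore $O(\delta^{-1/8})$. As in the proof of \eqref{Fv}, we obtain $\|\tilde F_\delta(\tilde v_j)\|_{H^{s+5}}\lesssim\delta^{-1/8}a_j$. Since $\Pi-1$ is $O(\delta^2)$ from $H^{s+2}$ to $H^s$, \eqref{duh} gives
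\[
\|w_l\|_{H^s}\lesssim\delta^{15/8}\log(1/\delta)+\delta\sum_{j<l}a_j\|w_j\|_{H^s}\qquad(l\le n).
\]
Thus $\|w_n\|_{H^s}\le C\delta^{7/4}\log(1/\delta)\le\delta^{3/2}$ for small $\delta$. By induction, this holds for all $t_n\le\delta^{-2}$. Finally, $v_n=\cC^{-1/2}(b_n+w_n)=\tilde u(t_n)+O(\delta)$ in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cub}]
Write $1/\mathsf c_\delta=1+\nu$, so that $\nu\sim\delta^2$. We have
\[
f((1+\nu)x)-f(x)=\int_0^\nu xf'((1+\tau)x)\,d\tau .
\]
Since $u^\delta(t)$ is bounded in $H^{s+1}$ and supported in $|x|\le t+r_0$, this gives $\|\tilde u(t)-u^\delta(t)\|_{H^s}\lesssim\delta^2\la t\ra$. By Proposition \ref{prop:mod},
\begin{equation}\label{vud}
\|v_n-u^\delta(t_n)\|_{H^s}\lesssim\delta+\delta^2t_n .
\end{equation}
On the other hand, $\|u^\delta(t)-u(t)\|_{H^s}\lesssim\delta\log(2+t)$ by Proposition \ref{prop:cont}. This proves \eqref{maincub}.
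\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}
The upper bounds follow from Theorems \ref{thm:nl}(c) and \ref{thm:cub}. We prove the lower bounds.

\begin{proof}[Proof of {\rm(i)}]
Since $F(u)\in L^1L^2$, the function $e^{\im tD}u(t)$ has a limit $u_+$ in $L^2$, and $\|u_+\|_{L^2}=\|u_0\|_{L^2}>0$. Choose a compact set $\Omega\subset\R\setminus\{0\}$ with $\|\hat u_+\|_{L^2(\Omega)}>0$. Let $T_1$ be large and $l=\lceil T_1/\delta\rceil$. We use the notation of Section \ref{sec:nl} with $s=1$. If $\delta$ is small, depending on $T_1$, then \eqref{main} gives
\[
\|w_l\|_{L^2}\lesssim\delta,\qquad \|\hat v_l\|_{L^2(\Omega)}\ge\tfrac12\|\hat u_+\|_{L^2(\Omega)}.
\]
By Lemma \ref{lem:free}, for $t_j\le\delta^{-2}$ the symbol of $\Delta_j$ on $\Omega$ is
\[
e^{-\im t_j\omega_\delta\Sigma_0}-e^{-\im t_j\omega_0\Sigma_0}+O(\delta).
\]
The difference of the exponentials is $2\sin(t_j(\omega_0-\omega_\delta)/2)$ times a unitary matrix, and $\omega_0-\omega_\delta\sim\delta^2$ on $\Omega$. Hence, for small $c$,
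\[
\|\Delta_{n-l}v_l\|_{L^2}\ge c_1\delta^2t_n-C\delta\qquad(2t_l\le t_n\le c\,\delta^{-2}),
\]
with $c_1>0$ independent of $T_1$ and $c$.

By Proposition \ref{prop:lin}, \eqref{Fv}, \eqref{Rj} and \eqref{main}, the sum in \eqref{duh} has $L^2$ norm at most $C(\delta+\delta^2t_n)\,\delta\sum_{l\le j<n}a_j$. By \eqref{slow} and \eqref{wstr},
\[
\delta\sum_{l\le j<n}a_j\lesssim\int_{T_1}^\infty\|u(t)\|_{H^1_\ul}^{2k}\,dt+c^k .
\]
Taking $T_1$ large and $c$ small, we deduce from \eqref{duh} that $E_0(n)\ge\frac12c_1\delta^2t_n-C\delta$. This proves (i).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Take $\lambda=0$. By \eqref{psi}, $\int|\psi|^2dy$ does not depend on $r$. It is positive, since otherwise $u(t)$ would vanish for large $t$. By dominated convergence, it equals $\int(I_++I_-)\,dy$. Thus $I_++I_->0$ on some nondegenerate compact interval that does not contain $y=0$. For large $t$, \eqref{back} shows that $|x\partial_xu|\gtrsim t^{1/2}$ on the corresponding $x$-interval, which has length $\sim t$. Therefore $\|x\partial_xu(t)\|_{L^2}\gtrsim t$.

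By Propositions \ref{prop:cont} and \ref{prop:mod} and Taylor's formula, we have in $L^2$, for $2\le t_n\le\delta^{-2}$,
\begin{align*}
v_n-u(t_n)&=u(t_n,(1+\nu)\,\cdot)-u(t_n)+O(\delta\log t_n)\\
&=\nu x\partial_xu(t_n)+O(\nu^2t_n^2+\delta\log t_n).
\end{align*}
Since $\nu\sim\delta^2$, the first term dominates in the stated range.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Now $\gamma_\lambda=\Gamma=B/m$, so \eqref{Theta} gives
\[
\kappa_\pm=\pm g'(0)\,\partial_\lambda(I_+-I_-).
\]
To see that this does not vanish identically, we use the conserved energy
\[
\mathcal E(u)=\la Du,u\ra_{L^2}+\int_\R G(\la u,\gamma u\ra)\,dx,\qquad G(\rho)=\int_0^\rho g(\tau)\,d\tau .
\]
Since $\|u^\lambda(t)\|_{L^\infty}\to0$, we have $\mathcal E(u_0^\lambda)=\lim_{t\to\infty}\Re\la\im\partial_tu^\lambda,u^\lambda\ra_{L^2}$. From $\partial_t=\cosh y\,\partial_r-r^{-1}\sinh y\,\partial_y$ and \eqref{der}, we get
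\[
\im\partial_tu^\lambda=r^{-1/2}e^{y\sigma_3/2}\big(\cosh y\,B\psi+O(e^{|y|}\Xi/r)\big).
\]
The matrix $\sigma_3B$ is skew-Hermitian, so $\Re\la e^{y\sigma_3}B\psi,\psi\ra=m\cosh y\,(|\chi_+|^2-|\chi_-|^2)$. Recalling that $dx=r\,dy/\cosh y$, we obtain
\begin{equation}\label{energy}
\mathcal E(u_0^\lambda)=m\int_\R(I_+-I_-)\cosh y\,dy .
\end{equation}

Put $Y=Bu_0+\im F(u_0)$. Then $\partial_\lambda u_0^\lambda|_{\lambda=0}=-\frac\im2Y$, and
\begin{align*}
\frac d{d\lambda}\mathcal E(u_0^\lambda)\Big|_{\lambda=0}
&=\Re\la Au_0+Y,-\im Y\ra_{L^2}=\Re\la\sigma_3u_0',Y\ra_{L^2}\\
&=\eps^2\Re\la\sigma_3\varphi',B\varphi\ra_{L^2}+O(\eps^4).
\end{align*}
This is nonzero for small $\eps$. By \eqref{I}, we may differentiate \eqref{energy} under the integral sign. Hence $\kappa_\pm(y,0)\ne0$ on some nondegenerate compact interval. On this interval $I_++I_->0$, because the nonnegative functions $\lambda\mapsto I_\pm(y,\lambda)$ have zero derivative at interior zeros.

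By \eqref{log}, $|\partial_\lambda\psi|\gtrsim\log r$ on this interval for $\lambda=0$ and large $r$. Consequently,
\[
\big\|\partial_\lambda u^\lambda(t)|_{\lambda=0}\big\|_{L^2}\gtrsim\log t\qquad\text{for large }t .
\]
Finally, \eqref{vud} and the bound on $\partial_\lambda^2u^\lambda$ give, in $L^2$,
\[
v_n-u(t_n)=\delta\,\partial_\lambda u^\lambda(t_n)|_{\lambda=0}+O(\delta+\delta^2t_n).
\]
The first term dominates for $C\le t_n\le c\,\delta^{-1}\log(1/\delta)$. This completes the proof.
\end{proof}

\end{document}
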